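\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[french,english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}{\mathrm{av}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\coh}{H}

\title[Two-forms and families of tori]{Closed two-forms and algebraic approximation of smooth families of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\selectlanguage{french}
\begin{abstract}
Nous donnons une preuve courte d'un théorème de Claudon : une famille lisse de tores d'espace total kählérien compact est approchée, de façon équivariante sous un groupe fini, par des familles de variétés abéliennes munies d'une multisection. La déformation est donnée par une formule explicite. La densité résulte de la décomposition de Hodge de l'espace total en degré deux.
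\end{abstract}

\selectlanguage{english}
\begin{abstract}
We give a short proof of a theorem of Claudon: a smooth family of tori with compact Kähler total space is approximated, equivariantly under a finite group, by families of abelian varieties with a multisection. The deformation is given by an explicit formula. Density follows from the Hodge decomposition of the total space in degree two.
\end{abstract}

\section{Introduction}

Every compact Kähler surface has a projective deformation, by Kodaira \cite{Kod}. From dimension four on, Voisin \cite{V04} showed that even the homotopy type can be an obstruction. One class for which approximation by projective manifolds remains possible is that of \emph{smooth families of tori} over a projective base, that is, proper holomorphic submersions whose fibres are complex tori. Campana, Claudon and Eyssidieux \cite{CCE14} studied these families in order to compare Kähler groups with projective groups. Claudon \cite{Cla} then proved the following equivariant result, in which the base need not be projective.

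\begin{thm}[Claudon]\label{th:main}
Let a finite group $\Gamma$ act holomorphically on compact complex manifolds $X$ and $B$, with $X$ Kähler, and let $f:X\to B$ be a $\Gamma$-equivariant smooth family of tori. There are a polydisk $T$ centred at $0$ and a smooth family of tori
$$\pi:\cX\To T\times B,$$
with members $\cX_t=\pi^{-1}(\{t\}\times B)\to B$, such that $\cX_0\to B$ is $f$ and:
\begin{enumerate}[$(i)$]
\item the action of $\Gamma$ on $X$ extends to a holomorphic action on $\cX$;
\item $\pi$ is equivariant, $\Gamma$ acting trivially on $T$;
\item for $t$ in a dense subset of $T$, the fibres of $\cX_t\to B$ are abelian varieties and $\cX_t\to B$ has a multisection.
\end{enumerate}
\end{thm}

The purpose of this note is to give a direct proof. It also shows that $\cX=T\times X$ as a smooth $\Gamma$-manifold and that every $\cX_t$ is Kähler. For a dense set of parameters the multisection is étale, and $\cX_t$ is projective as soon as $B$ is. We thus recover the two applications given in \cite{Cla}.

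\begin{cor}\label{cor:approx}
Let $X\to Z$ be a finite étale Galois cover of compact Kähler manifolds, with group $\Gamma$. Suppose that $X$ is a $\Gamma$-equivariant smooth family of tori over a projective manifold. Then $Z$ has a deformation over a polydisk in which the projective members are dense.
\end{cor}

\begin{proof}
The action on $\cX=T\times X$ is free, so $\cX/\Gamma\to T$ is a smooth deformation of $Z$. Its member $\cX_t/\Gamma$ is projective whenever $\cX_t$ is.
\end{proof}

\begin{cor}\label{cor:groups}
If the fundamental group of a compact Kähler manifold is linear, it is also the fundamental group of a projective manifold.
\end{cor}

The second corollary depends in addition on the structure theorem of \cite{CCE15}, which we do not reprove. A recent preprint of Jiang and Li \cite{JL}, based on a proof of Campana's abelianity conjecture, removes its linearity assumption. Their conclusion concerns groups and does not provide the family of Theorem \ref{th:main}.

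Claudon's proof of the theorem has three stages. He deforms the variation of Hodge structure of $f$, using a relative form of Buchdahl's criterion \cite{B06,CCE14}. He lifts this deformation to $X$, viewed as a torsor under its Jacobian fibration. He then deforms the torsor. The argument uses equivariant sheaf cohomology, relative Deligne cohomology, the degeneration of the Leray spectral sequence \cite{D68}, and Hodge theory with coefficients in a variation \cite{Zuc}.

The closest later work is that of Hacon and Wang \cite[Theorem 1.4]{HW}. They treat fibrations whose canonical class comes from a projective base; they allow singularities, and their statement involves no group. They deform along vertical vector fields and vertical Poisson bivectors, and show that contraction with the Kähler class sends these directions onto $\coh^2(X,\mathcal O_X)/f^*\coh^2(B,\mathcal O_B)$. Their family is built formally, order by order, and then realized analytically.

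Our infinitesimal picture is the same, but we write the whole family down at once. Choose a Kähler form $\omega$ invariant under $\Gamma$ and under translations in the fibres. For a closed $\Gamma$-invariant $(0,2)$-form $t$, let $\phi_t$ be the endomorphism of $TX$ with vertical values such that
$$\omega(v,\phi_t\xi)=(t+\bar t\,)(v,\xi)\qquad\text{for all vertical }v.$$
Then $\cX_t$ is $X$ with its complex structure conjugated by $1+\phi_t$. Holomorphic coordinates on $\cX$ are explicit, so there is no obstruction or convergence problem. The same operator $1+\phi_t$ carries invariant Kähler forms on $X$ to Kähler forms on $\cX_t$, and one derivative shows that their classes fill an open set modulo classes from $B$. Finally, a class that is rational modulo $B$ gives both the polarization and the multisection. The only Hodge theory needed is the decomposition of $\coh^2(X,\CC)$, and the group $\Gamma$ plays no role beyond taking invariants.

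Several of the ideas are borrowed. Deducing density from a surjective differential is the argument of Green (see \cite[Proposition 17.20]{V02}) and of Buchdahl \cite{B06}. Changing a complex structure by adding a closed two-form recalls Verbitsky's degenerate twistor deformations \cite{Ver}. Averaging over tori is classical, and the holonomy functions of Paragraph \ref{subs:multi} are a version in families of the Appell--Humbert semicharacter.

\section{Invariant forms on a smooth family of tori}

In this section $f:X\to B$ is a smooth family of tori of relative dimension $g$, with $X$ compact. Manifolds are connected unless they are multisections. We write $J$ for the complex structure of $X$, $V=\ker df\subset TX$ for the real vertical bundle, and $X_U=f^{-1}(U)$.

\subsection{Translations and averaging}

Over a small ball $U\subset B$ the family has the classical description
$$X_U\simeq(U\times\CC^g)\big/\big\{(b,z)\sim(b,z+\Pi(b)n),\ n\in\ZZ^{2g}\big\},$$
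where $\Pi$ is a holomorphic $g\times 2g$ period matrix. (To obtain it, flow from a local section of $f$ along a frame of the vector bundle $f_*T_{X/B}$.) The substitution $z=\Pi(b)x$ identifies $X_U$ smoothly with $U\times\RR^{2g}/\ZZ^{2g}$. The \emph{translations} $x\mapsto x+a$ are biholomorphic, since they read $z\mapsto z+\Pi(b)a$.

Put $v_i=\partial/\partial x_i$. The group $\bigoplus_i\ZZ v_i$ is intrinsic: it consists of the vertical vector fields that are constant on each torus and whose time-one flow is the identity. These groups form a local system $\Lambda$ on $B$, preserved by all automorphisms of the fibration. In particular the local torus actions agree on overlaps up to $\mathrm{GL}_{2g}(\ZZ)$.

It therefore makes sense globally to call a tensor \emph{translation invariant}, and to average a form $\beta$ over the translations. The map $\beta\mapsto\beta^{\av}$ commutes with $d$ and with automorphisms of the fibration. It preserves reality, type and positivity.

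\begin{lem}\label{lem:av}
Every closed form on $X$ is cohomologous to its average.
\end{lem}

\begin{proof}
This is true on each $X_U$ as above, because the group acting is compact and connected. Consider the complex of sheaves on $B$ whose sections over an open set $U$ are the forms on $X_U$ with zero average. It is exact: if $\beta$ is closed and $\beta^{\av}=0$, then locally over $B$ we have $\beta=d\eta=d(\eta-\eta^{\av})$. Its terms are $\mathcal C^\infty_B$-modules, hence fine, so its complex of global sections is exact too. Apply this to $\beta-\beta^{\av}$.
\end{proof}

\subsection{Invariant Kähler forms}

Let $\omega$ be a translation invariant Kähler form on $X$. The orthogonal splitting $TX=V\oplus V^\perp$ decomposes every two-form as
$$\beta=\beta^{[0]}+\beta^{[1]}+\beta^{[2]},$$
where $\beta^{[k]}$ is the component with $k$ vertical arguments. Both summands are $J$-stable, so if $\beta$ has pure type, its components have the same type.

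\begin{lem}\label{lem:split}
Let $\beta$ be a closed translation invariant two-form.
\begin{enumerate}[$(i)$]
\item For every local section $v$ of $\Lambda$, the one-form $\iota_v\beta$ is closed.
\item Each $\beta^{[k]}$ is closed, and $\beta^{[0]}$ is the pull-back of a closed form on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Cartan's formula gives $d\iota_v\beta=L_v\beta=0$. In particular the forms $\theta_i=\iota_{v_i}\omega$ are closed. They are translation invariant, vanish on $V^\perp$, and restrict to a frame of $V^*$. So any translation invariant form $\beta$, closed or not, can be written uniquely on $X_U$ as
\begin{equation}\label{eq:normal}
\beta=\sum_I f^*\eta_I\wedge\theta_I,\qquad\text{and then}\qquad d\beta=\sum_I f^*d\eta_I\wedge\theta_I.
\end{equation}
Here the $\eta_I$ are forms on $U$ and $\theta_I=\bigwedge_{i\in I}\theta_i$. Thus $\beta$ is closed if and only if every $\eta_I$ is. Since $\beta^{[k]}$ is the sum of the terms with $|I|=k$, this proves $(ii)$.
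\end{proof}

\subsection{Rational classes and multisections}\label{subs:multi}

We use the following standard fact \cite{Kos}. A closed real two-form $\beta$ with integral class is the Chern form of a smooth Hermitian line bundle with a unitary connection. By Stokes' formula, the holonomy of this connection along the boundary of a smooth triangle or square $C$ is $\int_C\beta$, when holonomy is written additively in $\RR/\ZZ$.

\begin{prop}\label{prop:multi}
Suppose that $X$ has a translation invariant Kähler form $\kappa$ with
$$[\kappa]\in\coh^2(X,\QQ)+f^*\coh^2(B,\RR).$$
Then the fibres of $f$ are abelian varieties, and there is a compact complex submanifold $M\subset X$ which is a finite étale cover of $B$.
\end{prop}

\begin{proof}
Choose a closed real two-form $\eta$ on $B$ and an integer $m>0$ such that the class of $\beta=m(\kappa-f^*\eta)$ is twice an integral class. On each fibre $\beta$ is a Kähler form with integral class, so the fibres are abelian varieties.

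Take a line bundle with connection whose Chern form is $\beta$. For $v\in\Lambda(U)$ and $x\in X_U$, let $h_v(x)\in\RR/\ZZ$ be its holonomy along the loop $s\mapsto x+sv$, $0\le s\le1$. Applying Stokes' formula to the square $(r,s)\mapsto c(r)+sv$, for an arbitrary path $c$ in $X_U$, gives
\begin{equation}\label{eq:dh}
dh_v=-\iota_v\beta=-m\,\iota_v\kappa.
\end{equation}
Applying it to the affine triangle with vertices $x$, $x+v$, $x+v+w$ in a fibre gives
$$h_v(x)+h_w(x)-h_{v+w}(x)=\tfrac12\beta(v,w)=0\quad\text{in }\RR/\ZZ.$$
Indeed $\beta(v,w)$ is a period of $\beta$, hence an even integer. So $h_v(x)$ is additive in $v$.

Now set
$$M=\{x\in X\mid h_v(x)=0\text{ for all }v\in\Lambda_{f(x)}\}.$$
By additivity, $M\cap X_U$ is the zero set of
$$(h_{v_1},\dots,h_{v_{2g}}):X_U\To(\RR/\ZZ)^{2g}.$$
By \eqref{eq:dh}, this map restricts on each fibre to a local diffeomorphism between compact tori, which is necessarily onto. Hence $M$ is a compact submanifold meeting every fibre. Again by \eqref{eq:dh}, its tangent space is the $\kappa$-orthogonal complement of $V$. That space is $J$-stable and maps isomorphically to $TB$. So $M$ is a complex submanifold, finite and étale over $B$.
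\end{proof}

The next lemma is needed only for the corollaries.

\begin{lem}\label{lem:proj}
In the situation of Proposition \ref{prop:multi}, if $B$ is projective then so is $X$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:split} with the splitting defined by $\kappa$. It gives $\kappa=\kappa^{[2]}+f^*\kappa_B$, where $\kappa^{[2]}$ is a closed semipositive $(1,1)$-form, positive on $V$ and zero on $M$. We can write $[\kappa^{[2]}]=r+f^*e$ with $r$ rational and $e\in\coh^2(B,\RR)$. Then $(f|_M)^*e=-r|_M$ is rational. As $f|_M$ is a finite cover, $e$ is rational, and therefore so is $[\kappa^{[2]}]$. If $\omega_B$ is a Kähler form on $B$ with rational class, then $\kappa^{[2]}+f^*\omega_B$ is one on $X$. Kodaira's embedding theorem applies.
\end{proof}

\section{From two-forms to algebraic families}

We now place ourselves under the hypotheses of Theorem \ref{th:main}. By averaging, fix a Kähler form $\omega$ invariant under $\Gamma$ and under translations.

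Let $S$ be the complex vector space of closed $\Gamma$-invariant $(0,2)$-forms on $X$. By Hodge theory, taking classes identifies $S$ with $\coh^{0,2}(X)^\Gamma$. An element of $S$ and its average lie in $S$ and have the same class (Lemma \ref{lem:av}), so they are equal. Thus \emph{every element of $S$ is translation invariant}.

\subsection{Deforming the complex structure}

For $t\in S$, define $\phi_t:TX\to V$ and $\psi_t:TX\to TX$ by
\begin{equation}\label{eq:phi}
\omega(v,\phi_t\xi)=(t+\bar t\,)(v,\xi)\quad(v\in V,\ \xi\in TX),\qquad \psi_t=1+\phi_t.
\end{equation}
This determines $\phi_t$ because $\omega$ is nondegenerate on $V$. As $X$ is compact, $\psi_t$ is invertible for $t$ in a polydisk $T\subset S$ centred at $0$. For $t\in T$ put
$$J_t=\psi_t^{-1}J\psi_t.$$
The tensors $\psi_t$ and $J_t$ are invariant under $\Gamma$ and under translations, and $J_0=J$.

Let $\psi_t$ act on forms pointwise, by $\psi_t^*\beta=\beta(\psi_t\,\cdot,\dots,\psi_t\,\cdot)$. By \eqref{eq:phi}, for a form $\eta$ on $B$ and a real or complex vertical vector $v$,
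\begin{equation}\label{eq:psi}
\psi_t^*(f^*\eta)=f^*\eta,\qquad \psi_t^*(\iota_v\omega)=\iota_v(\omega+t+\bar t\,).
\end{equation}

Let $\cX$ be the manifold $T\times X$ with the almost complex structure which, at $(t,x)$, is the standard one on $T$ and $J_t$ on $X$. Put $\pi=\mathrm{id}_T\times f$.

\begin{prop}\label{prop:family}
\begin{enumerate}[$(i)$]
\item $\cX$ is a complex manifold and $\pi:\cX\to T\times B$ is a smooth family of tori. The product action of $\Gamma$ is holomorphic and $\pi$ is equivariant. Each member $\cX_t\to B$ has the same translations as $f$.
\item If $\alpha$ is a closed translation invariant form on $X$, so is $\psi_t^*\alpha$. If $\alpha$ is moreover a Kähler form, then $\psi_t^*\alpha$ is a Kähler form on $\cX_t$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ We exhibit holomorphic coordinates. Let $(b_k)$ be coordinates on a small ball $U\subset B$. A complex vertical vector $\sum_i a_iv_i$ over $b$ has type $(0,1)$ for $J$ exactly when $\Pi(b)a=0$. After shrinking $U$, the vertical $(0,1)$-vectors therefore have a frame
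$$w_j=\sum_i a_{ij}(b)\,v_i\qquad(1\le j\le g)$$
with \emph{holomorphic} coefficients $a_{ij}$.

The forms $db_k$ and $\iota_{w_j}\omega$ are a frame of the $(1,0)$-forms of $J$. Their images under $\psi_t^*$ are a frame of the $(1,0)$-forms of $J_t$. By \eqref{eq:psi}, these images are the $db_k$ and the forms
$$\iota_{w_j}(\omega+t+\bar t\,)=\iota_{w_j}(\omega+t).$$
The term $\bar t$ disappears because it has type $(2,0)$.

Write $t=\sum_l t_l\tau_l$ in a basis $(\tau_l)$ of $S$. By Lemma \ref{lem:split}$(i)$, near any point of $X_U$ there are functions with $d\mu_i=\iota_{v_i}\omega$ and $d\nu_{il}=\iota_{v_i}\tau_l$. Consider the local functions on $T\times X$
$$\zeta_j=\sum_i a_{ij}(b)\Big(\mu_i+\sum_l t_l\,\nu_{il}\Big).$$
Modulo the $db_k$ and the $dt_l$, we have $d\zeta_j\equiv\iota_{w_j}(\omega+t)$. So the differentials of the functions $t_l$, $b_k$, $\zeta_j$ are a frame of the $(1,0)$-forms of $\cX$. These functions are thus local coordinates in which the almost complex structure is the standard one. Hence $\cX$ is a complex manifold, and the proper map $\pi$ is a holomorphic submersion.

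Since $J_t$ is translation invariant, each fibre of $\pi$ is $\RR^{2g}/\ZZ^{2g}$ with a constant complex structure. It is a complex torus, with the same translations as before. Finally, $\Gamma$ acts holomorphically because it preserves every $J_t$.

$(ii)$ Write $\alpha=\sum_If^*\eta_I\wedge\theta_I$ as in \eqref{eq:normal}, with each $\eta_I$ closed. By \eqref{eq:psi}, $\psi_t^*$ fixes $f^*\eta_I$ and replaces $\theta_i$ by $\iota_{v_i}(\omega+t+\bar t\,)$, which is closed by Lemma \ref{lem:split}$(i)$. So $\psi_t^*\alpha$ is closed, and it is clearly translation invariant. As $\psi_t:(TX,J_t)\to(TX,J)$ is a complex linear isomorphism, it pulls positive $(1,1)$-forms back to positive $(1,1)$-forms.
\end{proof}

\subsection{Density of rational Kähler classes}

\begin{prop}\label{prop:dense}
After shrinking $T$, there is a dense set of $t\in T$ for which $\cX_t$ has a translation invariant Kähler form with class in $\coh^2(X,\QQ)+f^*\coh^2(B,\RR)$.
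\end{prop}

\begin{proof}
By Lemma \ref{lem:av} we can choose a finite dimensional space $A$ of closed real $(1,1)$-forms, invariant under $\Gamma$ and under translations, which contains $\omega$ and maps onto $\coh^{1,1}(X,\RR)^\Gamma$. The Hodge decomposition says that
\begin{equation}\label{eq:hodge}
\coh^2(X,\RR)^\Gamma=\big\{[\alpha+t+\bar t\,]\ \big|\ \alpha\in A,\ t\in S\big\}.
\end{equation}
By Proposition \ref{prop:family}$(ii)$ there is a real polynomial map
$$\Phi:T\times A\To Q:=\coh^2(X,\RR)^\Gamma\big/f^*\big(\coh^2(B,\RR)^\Gamma\big),\qquad(t,\alpha)\longmapsto[\psi_t^*\alpha].$$

We compute its differential $D\Phi$ at $(0,\omega)$. Let $p:TX\to V$ be the orthogonal projection, and put $\sigma=t+\bar t$. By \eqref{eq:phi}, the term of $\psi_t^*\omega$ that is linear in $t$ is
$$\omega(\xi,\phi_t\xi')+\omega(\phi_t\xi,\xi')=\sigma(p\xi,\xi')+\sigma(\xi,p\xi')=\big(\sigma^{[1]}+2\sigma^{[2]}\big)(\xi,\xi').$$
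Hence $D\Phi(t,\alpha)=[\alpha+\sigma^{[1]}+2\sigma^{[2]}]$.

The splitting $V\oplus V^\perp$ is $\Gamma$-stable. So, by Lemma \ref{lem:split}$(ii)$, the components $t^{[k]}$ belong to $S$ and $\sigma^{[0]}$ has class zero in $Q$. It follows that
$$D\Phi\big(t^{[1]}+\tfrac12t^{[2]},\,\alpha\big)=[\alpha+t+\bar t\,]\quad\text{in }Q,$$
and $D\Phi$ is onto by \eqref{eq:hodge}.

Shrink $T$ and choose a neighbourhood $A^+\subset A$ of $\omega$, consisting of Kähler forms, so that $\Phi$ is a submersion on $T\times A^+$. It is then an open map. The image of $\coh^2(X,\QQ)^\Gamma$ is dense in $Q$. Its preimage is therefore dense in $T\times A^+$, and projects to a dense subset of $T$. For $(t,\alpha)$ in this preimage, $\psi_t^*\alpha$ is the required Kähler form.
\end{proof}

\subsection{Proofs of the theorem and of the application to groups}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{prop:family} gives the family $\pi$, with $\cX_0=X$, and properties $(i)$ and $(ii)$. For the dense set of parameters of Proposition \ref{prop:dense}, Proposition \ref{prop:multi} applies to $\cX_t\to B$ and gives $(iii)$.
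\end{proof}

The supplements announced in the introduction follow as well. Each $\cX_t$ carries the Kähler form $\psi_t^*\omega$. For the parameters just used, the multisection is étale, and Lemma \ref{lem:proj} makes $\cX_t$ projective if $B$ is.

For completeness we include the deduction of Corollary \ref{cor:groups}, which follows \cite{Cla}. Recall that the Shafarevich map of a compact Kähler manifold $Y$ is a meromorphic fibration, canonical up to bimeromorphic equivalence. The fundamental group of its general fibre has finite image in $\pi_1(Y)$. We need the following theorem of Campana, Claudon and Eyssidieux \cite{CCE15}, in the form recalled in \cite[\S3.3]{Cla}.

\begin{thm}\label{th:CCE}
Let $Y$ be a compact Kähler manifold whose fundamental group is linear and torsion free. The base of its Shafarevich map has a compact Kähler model $W$ whose Iitaka fibration is a smooth family of tori $W\to B$ over a projective manifold.
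\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $Z$ be compact Kähler with $\pi_1(Z)$ linear. By Selberg's lemma it has a finite étale Galois cover $Y$, with group $\Gamma$, such that $\pi_1(Y)$ is torsion free. Take $Y\dashrightarrow W\to B$ as in Theorem \ref{th:CCE}. Both maps are canonical, so $\Gamma$ acts bimeromorphically and compatibly on $W$ and $B$.

Pull the family back to a smooth projective modification of $B$ on which $\Gamma$ acts holomorphically. The action on $W$ is then holomorphic too. Indeed, resolve the indeterminacy of $\gamma\in\Gamma$ by blow-ups. Each fibre of the resolution is connected by rational curves and is sent into a single torus, hence to a point. An equivariant resolution of the graph of $Y\dashrightarrow W$ now gives an equivariant modification $Y'\to Y$ and an equivariant holomorphic fibration $s:Y'\to W$.

We claim that $s$ induces an isomorphism on fundamental groups. Let $W^\circ$ be its set of regular values. The group $\pi_1(Y')=\pi_1(Y)$ is torsion free, so the fundamental group of a smooth fibre has trivial image in it. The surjection $\pi_1(s^{-1}(W^\circ))\to\pi_1(Y')$ therefore factors through a map $u:\pi_1(W^\circ)\to\pi_1(Y')$. A meridian around a divisor of $W\setminus W^\circ$ has a positive power which is the image of a meridian in $Y'$. So $u$ sends it to a torsion element, that is, to $1$. Thus $u$ factors through $\pi_1(W)$, and this gives an inverse of $s_*$.

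By \cite{Ser} there is a simply connected projective manifold $P$ on which $\Gamma$ acts freely. The maps $Y\leftarrow Y'\to W$ are equivariant and induce isomorphisms on fundamental groups, so
$$\pi_1(Z)\simeq\pi_1\big((Y\times P)/\Gamma\big)\simeq\pi_1\big((W\times P)/\Gamma\big).$$
By Theorem \ref{th:main} and its supplements, the smooth manifold $W$ carries a $\Gamma$-invariant projective complex structure. For this structure $(W\times P)/\Gamma$ is a projective manifold.
\end{proof}

\end{document}
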